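\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Zero products of Toeplitz operators on Riemann surfaces]{Zero products of Toeplitz operators on bordered Riemann surfaces and a Brown--Halmos type theorem}
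\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the zero product problem for Toeplitz operators on the Hardy spaces of a finite bordered Riemann surface, and in particular of a finitely connected planar domain: a product of any number of Toeplitz operators with bounded symbols has finite rank only if one of the symbols is zero. We also determine when the product of two Toeplitz operators is a Toeplitz operator and when two of them commute. The Brown--Halmos alternatives hold up to exceptions which are described by the Cauchy kernel of the double, and whose size is bounded in terms of its genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The classical case}
For a bounded function $\ph$ on the unit circle, the Toeplitz operator $T_\ph$ is the compression to $H^2(\mathbb D)$ of the multiplication by $\ph$. Its basic algebraic properties are collected in the following theorem.

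\begin{theorem}\label{thmDisk}
Let all the symbols below belong to $L^\infty(\mathbb T)$.
\begin{enumerate}
\item $T_\ph T_\psi$ is a Toeplitz operator if and only if $\psi$ or $\overline\ph$ is analytic.
\item $T_\ph$ and $T_\psi$ commute if and only if both symbols are analytic, or both are co-analytic, or a nontrivial linear combination of them is constant.
\item If $T_{\ph_1}\cdots T_{\ph_n}=0$, then $\ph_j=0$ for some $j$.
\end{enumerate}
\end{theorem}

The first two statements, and the third one for $n=2$, are due to Brown and Halmos \cite{BH}. The third statement for arbitrary $n$ became known as the zero product problem. It was proved for $n\le5$ by Guo \cite{Guo}, for $n\le 6$ by Gu \cite{Gu}, and in general by Aleman and Vukoti\'c \cite{AlVu}.

If the product of the operators vanishes, then so does the product of the symbols, and hence one symbol vanishes on a set of positive measure. A nonzero Toeplitz operator with such a symbol is injective and has dense range. This settles the case of two factors. It says little about a long product in which that factor stands in the middle.

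\subsection{Toeplitz operators on Riemann surfaces}
Toeplitz operators on multiply connected domains were studied by Abrahamse \cite{Ab}. He showed that, modulo compact operators, they are direct sums of Toeplitz operators on the disk, one for each boundary curve. Clancey \cite{Cl} expressed their resolvents, in the selfadjoint case, through theta functions of the double.

The algebraic questions of Theorem \ref{thmDisk} have been taken up for the annulus. Das and Narayanan \cite{DN} obtained zero product theorems there under additional hypotheses on the symbols, such as conditions on their Fourier expansions. Adhikari \cite{Ad} studied Brown--Halmos type questions for the measure $d\theta$ on the two circles by matrix and Fourier methods. To our knowledge, the zero product problem for an arbitrary number of bounded symbols has remained open on every finite bordered Riemann surface other than the disk.

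\subsection{Compact real Riemann surfaces}
We answer all three questions on an arbitrary finite bordered Riemann surface. Let $X$ be its double and let $g$ be the genus of $X$.

The zero product theorem holds with no restriction, even if the product is only assumed to have finite rank (Theorem \ref{thmZero}). The other two statements of Theorem \ref{thmDisk} fail in general, for instance on every smoothly bounded multiply connected planar domain with arc length measure. We find all the exceptions (Theorems \ref{thmProd} and \ref{thmComm}). For the first statement, they are the pairs of symbols which extend meromorphically to opposite halves of $X$ in such a way that the Cauchy kernel vanishes on the product of the two polar divisors. There are then at most $g+1$ poles in total. For the second statement, they are certain pairs of meromorphic functions on $X$ with at most $2g$ poles in each half.

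We work with the Hardy spaces of multiplicative half-order differentials of Alpay and Vinnikov \cite{AV1}, which include the usual Hardy spaces of functions. In this setting the orthogonal complement of the Hardy space is the Hardy space on the other half of $X$. Two ideas in the proof of the zero product theorem come from the disk. One is to conjugate by high powers of a shift, as in Barr\'{\i}a and Halmos \cite{BaH}. The other is to pass to vector-valued functions and count dimensions pointwise, as in \cite{AlVu}. Theorem \ref{thmDisk} itself is not used.

\subsection{Structure of the paper}
Section \ref{secPre} recalls the function theory that we need. In Section \ref{secMain} we state the zero product theorem and outline its proof. Section \ref{secBH} contains the two versions of the Brown--Halmos theorem, together with examples. The proof of the zero product theorem, which is independent of Section \ref{secBH}, occupies Section \ref{secProof}.

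\section{Preliminaries}\label{secPre}

\subsection{Compact real Riemann surfaces}
The material of this subsection can be found in \cite[Chapter VI]{Fay} and \cite{AV1,AV2}.

Let $X_+$ be the interior of a connected finite bordered Riemann surface, and let $\Gamma$ be its oriented boundary. The double $X=X_+\cup\Gamma\cup X_-$ is a compact Riemann surface of genus $g$. It carries an antiholomorphic involution $\tau$ which fixes $\Gamma$ pointwise and interchanges $X_+$ and $X_-$. If $X_+$ is a planar domain, then $g$ is the number of its holes. We write $\Omega(X)$ for the $g$-dimensional space of holomorphic differentials on $X$.

Let $\Delta$ be the bundle of half-order differentials. The flat unitary line bundles on $X_+$ are the restrictions of flat unitary line bundles $L_\zeta$ on $X$, where $\zeta$ runs over a real torus $T_0$ in the Jacobian. We fix $\zeta\in T_0$ and put $L=L_\zeta\otimes\Delta$ and $L'=L_{-\zeta}\otimes\Delta$. These bundles have the following properties.
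\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $L\otimes L'$ is the canonical bundle. Both $L$ and $L'$ have degree $g-1$ and no nonzero global holomorphic sections.
\item\label{L2} The map $h\mapsto\overline{h\circ\tau}$ takes local holomorphic sections of $L$ to local holomorphic sections of $L'$. In particular, if $f,h$ are sections of $L$ over $\Gamma$, then $f\overline h$ is a differential on $\Gamma$. The differential $f\overline f$ is positive wherever $f\ne0$.
\end{enumerate}
The Cauchy kernel is given in terms of the theta function and the prime form by
\[
K(p,q)=\frac{\vartheta[\zeta](q-p)}{\vartheta[\zeta](0)\,E(q,p)} .
\]
It is a section of $L$ in $p$ and of $L'$ in $q$. It is holomorphic except for a simple pole on the diagonal, where it behaves like $1/(p-q)$ in a local coordinate. By \ref{L1} and the Riemann--Roch theorem, for an effective divisor $D$ the sections
\begin{equation}\label{eqBasis}
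\partial_q^{\,j}K(\cdot,a),\qquad 0\le j<D(a),
\end{equation}
form a basis of $H^0(X,L(D))$, the space of meromorphic sections of $L$ with poles bounded by $D$. By \ref{L1} and \ref{L2}, for $q\notin\Gamma$ there is a constant $c_q\neq0$ such that
\begin{equation}\label{eqSym}
\overline{K(t,q)}=c_q\,K(\tau q,t),\qquad t\in\Gamma .
\end{equation}

\subsection{Hardy spaces and Toeplitz operators}
Let $L^p$ be the Lebesgue space of sections of $L$ over $\Gamma$. The inner product in $L^2$ is $\langle f,h\rangle=\int_\Gamma f\overline h$. Every line bundle on $X$ is holomorphically trivial near the closure of $X_\pm$, so that Hardy classes of its sections are defined as for functions. We write $H^p_\pm\subset L^p$ for the Hardy spaces of sections of $L$ on $X_\pm$, and $H^p(X_\pm)$ for the Hardy spaces of functions. We use the following standard facts; see \cite{AV1,Ha,Ro}.
\begin{enumerate}[label=(H\arabic*)]
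\item\label{H1} A section of class $H^1$ on $X_+$, or on $X_-$, which vanishes on a subset of $\Gamma$ of positive measure vanishes identically.
\item\label{H2} An integrable differential $\eta$ on $\Gamma$ is of class $H^1$ on $X_\pm$ if and only if $\int_\Gamma w\eta=0$ for all $w\in H^\infty(X_\pm)$.
\item\label{H3} Two sections which are of class $H^1$ on the two sides of $\Gamma$ and have the same boundary values continue each other analytically across $\Gamma$.
\item\label{H4} For $1<p<\infty$ the space $L^p$ is the direct sum of $H^p_+$ and $H^p_-$. The corresponding projections are bounded, are orthogonal for $p=2$, and are given by
\[
(P_\pm u)(q)=\mp\frac1{2\pi i}\int_\Gamma K(q,t)u(t),\qquad q\in X_\pm .
\]
\end{enumerate}
For $\ph\in L^\infty(\Gamma)$, the Toeplitz and Hankel operators are defined on $H^2_+$ by
\[
T_\ph f=P_+(\ph f),\qquad H_\ph f=P_-(\ph f).
\]
The same formulas are used for matrix-valued symbols. For scalar symbols we have $H_{\overline\ph}^*u=P_+(\ph u)$ for $u\in H^2_-$, and
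\begin{equation}\label{eqSemi}
T_{\ph\psi}-T_\ph T_\psi=H_{\overline\ph}^*H_\psi .
\end{equation}

\begin{remark}\label{rkClassical}
Let $\nu$ be a measure on $\Gamma$ whose density with respect to a smooth positive differential is bounded above and away from zero. Examples are harmonic measure, and arc length on a smoothly bounded planar domain. Solving a Dirichlet problem, one finds a zero-free multiplicative half-order differential $O$ on $X_+$, bounded together with its inverse, such that $O\overline O=\nu$ on $\Gamma$. Its multipliers determine a point $\zeta\in T_0$. Multiplication by $O$ is a unitary operator from $L^2(\nu)$ onto $L^2$ which maps the Hardy space $H^2(\nu)$ onto $H^2_+$ and commutes with all symbols. Hence the results below apply to the Toeplitz operators on $H^2(\nu)$.
\end{remark}

By a theorem of Ahlfors \cite{Ah}, there is a meromorphic function $y$ on $X$ with $|y|<1$ on $X_+$ and $|y|=1$ on $\Gamma$. We fix one such function. Multiplication by $y$ plays the part of the shift.

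\begin{lemma}\label{lemShift}
The following hold as $N\to\infty$.
\begin{enumerate}
\item $y^N\to0$ in the weak-star topology of $L^\infty(\Gamma)$.
\item $\|P_-(y^Nu)\|_p\to0$ for every $u\in L^p$, $1<p<\infty$.
\item If $f_N\in H^2_+$ and $y^{-N}f_N\to u$ in $L^2$, then $H_\ph f_N\to0$ and $y^{-N}T_\ph f_N\to\ph u$ in $L^2$ for every bounded symbol $\ph$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $y^N$ is bounded in $H^\infty(X_+)$ and tends to zero at every point of $X_+$. This gives (1).

By \eqref{eqSym} and \ref{H4}, an element $h$ of the dual Lebesgue space which is orthogonal to all the sections $K(\cdot,q)$, $q\notin\Gamma$, satisfies $P_\pm h=0$. These sections therefore span a dense subspace of $L^p$, and it is enough to prove (2) for $u=K(\cdot,q)$. If $q\in X_-$, then $P_-(y^Nu)=0$. If $q\in X_+$, then $u\in H^p_-$ and $(y^N-y(q)^N)u\in H^p_+$, so that $P_-(y^Nu)=y(q)^Nu\to0$.

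Finally, $H_\ph f_N=P_-(y^N\ph u)+P_-(\ph(f_N-y^Nu))\to0$ by (2), and $T_\ph f_N=\ph f_N-H_\ph f_N$. This proves (3).
\end{proof}

\section{Statement of the zero product theorem}\label{secMain}

Our main result is the counterpart of the third statement of Theorem \ref{thmDisk}.

\begin{theorem}\label{thmZero}
Let $X_+$ be a finite bordered Riemann surface, let $\zeta\in T_0$ and let $\ph_1,\ldots,\ph_n\in L^\infty(\Gamma)$. If $T_{\ph_1}\cdots T_{\ph_n}$ has finite rank on $H^2_+$, then $\ph_j=0$ almost everywhere on $\Gamma$ for some $j$.
\end{theorem}

It is the case $m=1$ of the following theorem, whose proof is no longer.

\begin{theorem}\label{thmMatrix}
Let $\ph_1,\ldots,\ph_n$ be bounded measurable $\C^{m\times m}$-valued functions on $\Gamma$, and put $\rho_j=\esssup_{t\in\Gamma}\rank\ph_j(t)$. If $T_{\ph_1}\cdots T_{\ph_n}$ has finite rank on $(H^2_+)^m$, then
\[
\sum_{j=1}^n(m-\rho_j)\ge m .
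\]
\end{theorem}

For constant symbols this is Sylvester's inequality, so the bound cannot be improved. Note that the ranks $\rho_j$ may be attained on disjoint parts of $\Gamma$, and even on different boundary components.

\begin{remark}
The two usual reductions to the disk lose the information needed for Theorem \ref{thmZero}. Let $\chi$ be the indicator function of one boundary circle of an annulus. The operator $T_\chi T_{1-\chi}$ is compact, and so it is zero in Abrahamse's reduction. One may also use $y$ to write every $T_\ph$ as a block Toeplitz operator on the disk. The matrix symbols of $T_\chi$ and $T_{1-\chi}$ are then complementary projections at every point, and general matrix symbols of this kind do produce zero products.
\end{remark}

To describe the proof we introduce some notation. Put $\cH_\pm=\bigcap_{p<\infty}H^p_\pm$. By \ref{H4}, Toeplitz operators map $\cH_+^m$ into itself, and Hankel operators map it into $\cH_-^m$. Let $\cN_0=\{0\}$ and
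\[
\cN_k=\{f\in\cH_+^m:\ T_{\ph_1}\cdots T_{\ph_k}f=0\},\qquad k=1,\ldots,n .
\]

\begin{definition}
An element $u$ of $(L^2)^m$ is a \emph{limit section} of $\cN_k$ if there are $f_N\in\cN_k$ such that $y^{-N}f_N\to u$ in $(L^2)^m$. We denote by $d_k$ the largest number of limit sections of $\cN_k$ whose values are linearly independent on a subset of $\Gamma$ of positive measure.
\end{definition}

The proof of Theorem \ref{thmMatrix} is given in Section \ref{secProof} and proceeds as follows.
\begin{enumerate}[label=({\bf Step \arabic*}),leftmargin=*]
\item Show that $d_n=m$.
\item Split a bounded function, multiplied by a small perturbation of $y^N$, into a function holomorphic on $X_+$ and a small function holomorphic on $X_-$.
\item Attach to $\cN_k$ a matrix which is holomorphic on $X_-$ and whose kernel has dimension at least $d_k$ almost everywhere on $\Gamma$.
\item Deduce that $\cN_k$ has $d_k$ limit sections which are independent almost everywhere on $\Gamma$.
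\item Conclude that $d_{k-1}\ge d_k-(m-\rho_k)$.
\end{enumerate}

\section{Pairs of Toeplitz operators and a version of the Brown--Halmos theorem}\label{secBH}

Let $\cM_\pm$ be the set of boundary values of the meromorphic functions on $X_\pm$ which are bounded outside a compact subset of $X_\pm$. Such a function has finitely many poles. By \ref{H3}, the intersection $\cM_+\cap\cM_-$ consists of the meromorphic functions on $X$ without poles on $\Gamma$. The polar divisor of a tuple of functions is the least effective divisor which bounds the poles of all of them.

\begin{theorem}[Brown--Halmos theorem: products]\label{thmProd}
Let $\ph,\psi\in L^\infty(\Gamma)$. Then $T_\ph T_\psi$ is a Toeplitz operator if and only if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\psi\in H^\infty(X_+)$.
\item $\overline\ph\in H^\infty(X_+)$.
\item $\psi\in\cM_+$ and $\ph\in\cM_-$ have nonzero polar divisors $D_+$ and $D_-$, and
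\begin{equation}\label{eqVanish}
\partial_p^{\,i}\partial_q^{\,j}K(b,a)=0\quad\text{whenever}\quad 0\le i<D_-(b),\ \ 0\le j<D_+(a).
\end{equation}
\end{enumerate}
In all three cases $T_\ph T_\psi=T_{\ph\psi}$. In case (iii) one has
\[
\deg D_++\deg D_-\le g+1 .
\]
\end{theorem}

\begin{theorem}[Brown--Halmos theorem: commutators]\label{thmComm}
Let $\ph,\psi\in L^\infty(\Gamma)$. Then $T_\ph$ and $T_\psi$ commute if and only if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\ph,\psi\in H^\infty(X_+)$.
\item $\overline\ph,\overline\psi\in H^\infty(X_+)$.
\item A nontrivial linear combination of $\ph$ and $\psi$ is constant.
\item $\ph$ and $\psi$ are meromorphic on $X$, and at each point $(b,a)\in X_-\times X_+$ the Laurent expansion of
\[
B(p,q)=\bigl(\ph(p)\psi(q)-\psi(p)\ph(q)\bigr)K(p,q)
\]
has no term in which both exponents are negative.
\end{enumerate}
If the operators commute and (a)--(c) fail, then the polar divisor of $(\ph,\psi)$ has degree at least $2$ and at most $2g$ in each of $X_+$ and $X_-$.
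\end{theorem}

When all the poles are simple, (d) says that the residues of the vector $(\ph,\psi)$ at $a\in X_+$ and at $b\in X_-$ are linearly dependent unless $K(b,a)=0$.

The proofs rest on three lemmas. For $w\in H^\infty(X_+)$, let
\[
M^wu=P_-(wu),\qquad u\in H^2_- ,
\]
acting componentwise on vectors. For meromorphic $w$ these are the compressed multiplication operators of \cite{AV2} and \cite[Section 6]{APV}. Since $H^2_+$ is invariant under $H^\infty(X_+)$, we have
\[
M^{w_1}M^{w_2}=M^{w_1w_2},\qquad M^wH_\psi f=H_\psi(wf).
\]
In particular, the range of a Hankel operator is invariant under every $M^w$.

\begin{lemma}\label{lemOrth}
Let $\cU$ and $\cV$ be mutually orthogonal linear subspaces of $(H^2_-)^m$, both invariant under every $M^w$. Then $v^*u=\sum_i u_i\overline{v_i}$ belongs to $\Omega(X)$ for all $u\in\cU$ and $v\in\cV$.
\end{lemma}

\begin{proof}
For $w\in H^\infty(X_+)$ we have
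\[
\int_\Gamma w\,v^*u=\langle M^wu,v\rangle=0,\qquad
\int_\Gamma \overline w\,v^*u=\langle u,M^wv\rangle=0 .
\]
The functions $\overline w$ are exactly the boundary values of the elements of $H^\infty(X_-)$. The claim follows from \ref{H2} and \ref{H3}.
\end{proof}

Next comes Kronecker's theorem in our setting. Note first that if a section $s$ of $L$ is meromorphic on $X_\pm$ and of class $H^2$ near $\Gamma$, then
\begin{equation}\label{eqRes}
P_\mp s=\sum_{a\in X_\pm}\Res_{q=a}K(\cdot,q)s(q).
\end{equation}
Indeed, the right hand side is a meromorphic section on $X$ which has the same principal parts as $s$ in $X_\pm$ and no other poles.

\begin{lemma}\label{lemKron}
Let $\psi$ be a column of bounded functions. Then $H_\psi$ has finite rank if and only if the entries of $\psi$ belong to $\cM_+$. In that case, if $D$ is the polar divisor of $\psi$, the kernel of $H_\psi$ consists of the sections vanishing on $D$, and $\rank H_\psi=\deg D$. If moreover $\psi$ is scalar, then $\ran H_\psi=H^0(X,L(D))$.
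\end{lemma}

\begin{proof}
Suppose that $H_\psi$ has finite rank, and let $Q$ be the characteristic polynomial of $M^y$ on its range. By Lemma \ref{lemShift} the powers of $M^y$ tend to zero strongly, so the roots of $Q$ lie in the open unit disk. We have $P_-(Q(y)\psi f)=Q(M^y)H_\psi f=0$ for all $f\in H^2_+$. Take for $f$ a section which is holomorphic and zero-free near the closure of $X_+$. Then the entries of $Q(y)\psi$ belong to $H^2(X_+)$ and are bounded on $\Gamma$, so they belong to $H^\infty(X_+)$. Since $Q(y)$ has no zeros on $\Gamma$, the entries of $\psi$ belong to $\cM_+$.

Conversely, let the entries of $\psi$ belong to $\cM_+$. Then $H_\psi f=0$ if and only if $\psi f$ has no poles, that is, if and only if $f$ vanishes on $D$. These are $\deg D$ independent conditions on $f\in H^2_+$. For scalar $\psi$, formula \eqref{eqRes} shows that the range is contained in $H^0(X,L(D))$, and the two spaces have the same dimension.
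\end{proof}

\begin{lemma}\label{lemRankOne}
Let $\ph,\psi\in L^\infty(\Gamma)$ and $\cU=\{(H_\ph f,H_\psi f):f\in H^2_+\}$. Assume that no nontrivial linear combination of $\ph$ and $\psi$ belongs to $H^\infty(X_+)$. Then $\cU$ contains two elements whose values are linearly independent almost everywhere on $\Gamma$.
\end{lemma}

\begin{proof}
Suppose not. By \ref{H1}, the determinant of any two elements of $\cU$ then vanishes identically. Since $H_\ph\ne0$, there is a meromorphic function $\rho$ on $X_-$ such that $u_2=\rho u_1$ for all $u=(u_1,u_2)\in\cU$. It is not constant, for otherwise $H_{\psi-\rho\ph}=0$.

Fix a point $q\in X_-$ which is not a pole of $\rho$. For $u\in\cU$ put
\[
\widetilde u=u_2-\rho(q)u_1=(\rho-\rho(q))u_1,\qquad \eta_u=K(q,\cdot)\,\widetilde u .
\]
Since $\widetilde u(q)=0$, the differential $\eta_u$ is of class $H^1$ on $X_-$. The same vanishing, applied to $M^wu\in\cU$, gives $(P_-(w\widetilde u))(q)=0$. By \ref{H4} this means that $\int_\Gamma w\eta_u=0$ for all $w\in H^\infty(X_+)$. Hence $\eta_u\in\Omega(X)$ by \ref{H2} and \ref{H3}. The map $u\mapsto\eta_u$ is injective because $\rho$ is not constant, and so $\cU$ is finite dimensional.

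By Lemma \ref{lemKron}, the functions $\ph,\psi$ belong to $\cM_+$ and have a polar divisor $D\neq0$. Let $a$ be a point of $D$, and let $f\in H^2_+$ vanish on $D-a$ but not on $D$. By \eqref{eqRes}, $(H_\ph f,H_\psi f)$ is the product of $K(\cdot,a)$ and a nonzero constant vector. Thus $\rho$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmProd}]
If $T_\ph T_\psi=T_\eta$, then Lemma \ref{lemShift}(3), applied to $f_N=y^Nf$ with $0\ne f\in H^2_+$, gives $\eta=\ph\psi$. By \eqref{eqSemi}, the product is therefore a Toeplitz operator if and only if $\cU=\ran H_\psi$ and $\cV=\ran H_{\overline\ph}$ are orthogonal. The cases $\cU=\{0\}$ and $\cV=\{0\}$ are (i) and (ii).

Assume that $\cU$ and $\cV$ are nonzero and orthogonal. By Lemma \ref{lemOrth}, the map $(u,\overline v)\mapsto u\overline v$ is a bilinear map from $\cU\times\overline\cV$ to $\Omega(X)$. By \ref{H1} it is injective in each variable when the other one is fixed and nonzero. Hence both spaces are finite dimensional. For such a bilinear map of complex vector spaces, Hopf's lemma \cite[Chapter III, \S1]{ACGH} gives
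\[
\dim\cU+\dim\cV-1\le\dim\Omega(X)=g .
\]
By Lemma \ref{lemKron} we have $\psi\in\cM_+$ and $\ph\in\cM_-$, with $\deg D_+=\dim\cU$ and $\deg D_-=\dim\cV$.

It remains to see that, for $\psi\in\cM_+$ and $\ph\in\cM_-$, orthogonality is equivalent to \eqref{eqVanish}. An element $u$ of $H^2_-$ is orthogonal to $\cV$ if and only if $P_+(\ph u)=0$, that is, if and only if $u$ vanishes on $D_-$. On the other hand $\cU=H^0(X,L(D_+))$ has the basis \eqref{eqBasis}. This gives \eqref{eqVanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmComm}]
By \eqref{eqSemi},
\begin{equation}\label{eqComm}
T_\psi T_\ph-T_\ph T_\psi=H_{\overline\ph}^*H_\psi-H_{\overline\psi}^*H_\ph .
\end{equation}
Each of (a), (b) and (c) clearly implies that the operators commute. If $\ph$ and $\psi$ are meromorphic on $X$, then two applications of \eqref{eqRes} show that \eqref{eqComm} maps $f\in H^2_+$ to
\[
\sum_{b\in X_-}\ \sum_{a\in X_+}\ \Res_{p=b}\ \Res_{q=a}\ K(\cdot,p)\,B(p,q)\,f(q).
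\]
The jets of $f$ at finitely many points are arbitrary, and the sections \eqref{eqBasis} are linearly independent. So for such symbols commutativity is equivalent to (d).

Assume now that the operators commute and that (a)--(c) fail. We claim that no nontrivial linear combination $\chi$ of $\ph$ and $\psi$ belongs to $H^\infty(X_+)$. Suppose that one does. It is not constant, since (c) fails, and hence $\overline\chi\notin H^\infty(X_+)$. Since (a) fails, one of $\ph,\psi$, say $\psi$, does not belong to $H^\infty(X_+)$. We have $T_\chi T_\psi=T_\psi T_\chi=T_{\chi\psi}$, so the pair $\chi,\psi$ is in case (iii) of Theorem \ref{thmProd}. Thus $\chi$ is meromorphic on $X$, and there is a point $a\in X_+$ such that $K(\cdot,a)$ vanishes on the polar divisor of $\chi$. Then $(\chi-\chi(a))K(\cdot,a)$ is a nonzero holomorphic section of $L$ on $X$. This contradicts \ref{L1} and proves the claim. Passing to adjoints, we get the same claim for $\overline\ph$ and $\overline\psi$.

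Lemma \ref{lemRankOne} now shows that each of the spaces
\[
\cU=\{(H_\ph f,H_\psi f):f\in H^2_+\},\qquad
\cV=\{(H_{\overline\psi}f,-H_{\overline\ph}f):f\in H^2_+\}
\]
contains two elements which are independent almost everywhere. The spaces are orthogonal by \eqref{eqComm}. If $v_1,v_2\in\cV$ are independent almost everywhere, then by Lemma \ref{lemOrth} the map $u\mapsto(v_1^*u,v_2^*u)$ embeds $\cU$ into $\Omega(X)^2$. Hence $2\le\dim\cU\le2g$, and likewise $2\le\dim\cV\le2g$. By Lemma \ref{lemKron}, the functions $\ph$ and $\psi$ belong to $\cM_+\cap\cM_-$, and their polar divisor has degree $\dim\cU$ in $X_+$ and $\dim\cV$ in $X_-$. In particular they are meromorphic on $X$, and (d) holds.
\end{proof}

\begin{corollary}\label{corZeroFree}
The first statement of Theorem \ref{thmDisk} holds in $H^2_+$ if and only if $K$ has no zeros on $X_-\times X_+$.
\end{corollary}

\begin{proof}
If $K$ has no such zeros, case (iii) cannot occur. If $K(b,a)=0$, take $\psi\in\cM_+$ with a single simple pole at $a$, and $\ph\in\cM_-$ with a single simple pole at $b$. They are obtained by dividing $K(\cdot,a)$ and $K(\cdot,b)$ by sections which trivialize $L$ near the closures of $X_+$ and $X_-$, respectively.
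\end{proof}

\begin{corollary}\label{corNormal}
If $T_\ph$ is normal, then either the essential range of $\ph$ lies on a straight line, or $\ph$ is meromorphic on $X$ with at most $2g$ poles in each of $X_+$ and $X_-$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thmComm} to $\ph$ and $\overline\ph$. In cases (a) and (b) the symbol is constant, and in case (c) its values lie on a line.
\end{proof}

We close the section by showing that the exceptional cases occur.

\begin{example}
Let $X_+$ be a smoothly bounded planar domain with $g\ge1$ holes, and let $\nu$ be arc length. For $a\in X_+$, the section $K(\cdot,a)$ has a simple pole at $a$ and is orthogonal to $H^2_+$. Under the identification of Remark \ref{rkClassical} it is therefore a multiple of the Garabedian kernel, which has no zeros in the closed domain \cite[Chapter 13]{Be}. Hence all $g$ zeros of $K(\cdot,a)$ lie in $X_-$. Taking $D_+=a$, and for $D_-$ the divisor of these zeros, we see that the bound $g+1$ in Theorem \ref{thmProd} is attained.

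For distinct $a,a'\in X_+$, put $\chi=K(\cdot,a)/K(\cdot,a')$. Theorem \ref{thmProd} gives
\[
T_\chi T_{1/\chi}=T_{1/\chi}T_\chi=I .
\]
The function $\chi$ has exactly one pole in $X_+$. It also has a pole in $X_-$, since $X$ carries no function of degree one. So the commuting pair $T_\chi,T_{1/\chi}$ satisfies none of (a)--(c).

Let finally $g=1$, and choose $a'$ so that $\tau a'$ is the zero of $K(\cdot,a)$. By \eqref{eqSym} and \ref{H4} this says that $K(\cdot,a)$ and $K(\cdot,a')$ are orthogonal. Hence $a'\ne a$ and $K(\tau a,a')=0$. The divisor $a'+\tau a'-a-\tau a$ of $\chi$ is invariant under $\tau$, so after multiplication by a constant $\chi$ is real on $\Gamma$. Then $T_{\chi+i/\chi}=T_\chi+iT_\chi^{-1}$ is normal, and the range of its symbol consists of arcs of a hyperbola.
\end{example}

\begin{example}
The answer depends on the measure. Let $X_+=\{r<|z|<1\}$, and let $\nu$ be $d\theta$ on the outer circle and $c\,d\theta$ on the inner one, where $c>0$. By Kronecker's identity, the function
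\[
k(x)=\sum_{j\in\Z}\frac{x^j}{1+cr^{2j}},\qquad r^2<|x|<1,
\]
extends meromorphically to $\C\setminus\{0\}$, with simple poles at the points $r^{2j}$ and zeros exactly at the points $-r^{2j}/c$. Its Laurent coefficients in $1<|x|<r^{-2}$ are $-cr^{2j}/(1+cr^{2j})$. It follows that $k(z/a)$ is orthogonal to $H^2(\nu)$ for $a\in X_+$, and so it represents a multiple of $K(\cdot,a)$. The only zero of $K(\cdot,a)$ lies in $X_-$ exactly when none of the points $-ar^{2j}/c$ lies in the closed annulus. This happens for some $a\in X_+$ if and only if $c\notin r^{2\Z}$. By Corollary \ref{corZeroFree}, the first statement of Theorem \ref{thmDisk} holds in $H^2(\nu)$ if and only if $c\in r^{2\Z}$. This includes the value $c=1$ used in \cite{Ad}.
\end{example}

\section{Proof of the zero product theorem}\label{secProof}

We prove Theorem \ref{thmMatrix}, following the outline and the notation of Section \ref{secMain}. Assume that $A=T_{\ph_1}\cdots T_{\ph_n}$ has finite rank.

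\begin{step}\label{stepTop}
We have $d_n=m$.
\end{step}

\begin{proof}
The space $A\cH_+^m$ is finite dimensional. Choose a linear map $R\colon A\cH_+^m\to\cH_+^m$ with $AR=I$. For $u\in\cH_+^m$, the sequence $y^Nu$ tends to zero weakly by Lemma \ref{lemShift}(1), and hence $A(y^Nu)\to0$ in norm. The sections
\[
f_N=y^Nu-RA(y^Nu)
\]
belong to $\cN_n$, and $y^{-N}f_N\to u$. Thus every element of $\cH_+^m$ is a limit section of $\cN_n$. The products of a nonzero element of $\cH_+$ with the standard basis vectors of $\C^m$ are independent almost everywhere.
\end{proof}

For $g>0$, a function on $\Gamma$ need not be the sum of a function holomorphic on $X_+$ and a function holomorphic on $X_-$. The obstruction is finite dimensional, and the next step removes it.

\begin{step}\label{stepSplit}
Let $c\colon\Gamma\to\C^r$ be bounded and measurable. There are $w_N\in H^\infty(X_+)$ and columns of functions
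\[
\alpha_N\in\bigcap_{p<\infty}H^p(X_+)^r,\qquad \beta_N\in\bigcap_{p<\infty}H^p(X_-)^r
\]
such that $w_Nc=\alpha_N+\beta_N$ on $\Gamma$, $\|w_N-y^N\|_\infty\to0$ and $\|\beta_N\|_4\to0$.
\end{step}

\begin{proof}
Choose a meromorphic section $\sigma$ of $L$ on $X$ with neither zeros nor poles on $\Gamma$. For instance, if $D$ is an effective divisor of large degree supported off $\Gamma$, then $L(D)$ has no base points, and its generic section does not vanish on the real curve $\Gamma$. Let $Z_\pm$ be the part of the zero divisor of $\sigma$ which lies in $X_\pm$.

For $w\in H^\infty(X_+)$, let $\Lambda(w)$ be the finite list consisting of the jets of $P_+(wc\sigma)$ along $Z_+$ and of the jets of $P_-(wc\sigma)$ along $Z_-$. By \ref{H4}, each entry of $\Lambda(w)$ is the integral of $w$ against a fixed integrable differential. Hence $\Lambda(y^N)\to0$ by Lemma \ref{lemShift}(1). Let $\Lambda'$ be a linear right inverse of $\Lambda$, defined on the finite dimensional range of $\Lambda$, and put
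\[
w_N=y^N-\Lambda'\Lambda(y^N),\qquad
\alpha_N=\frac{P_+(w_Nc\sigma)}{\sigma},\qquad
\beta_N=\frac{P_-(w_Nc\sigma)}{\sigma}.
\]
Then $\|w_N-y^N\|_\infty\to0$ and $\alpha_N+\beta_N=w_Nc$. Since $\Lambda(w_N)=0$, the functions $\alpha_N$ and $\beta_N$ have no poles in $X_+$ and $X_-$, respectively. By \ref{H4} they belong to the stated Hardy classes. Finally, for a constant $C$ independent of $N$,
\[
\|\beta_N\|_4\le C\bigl(\|P_-(y^Nc\sigma)\|_4+\|w_N-y^N\|_\infty\bigr),
\]
and the right hand side tends to zero by Lemma \ref{lemShift}(2).
\end{proof}

In the next two steps we fix $k\in\{1,\ldots,n\}$ with $d_k\ge1$, and write $d=d_k$. Consider the $km\times km$ matrix function
\[
\Phi=\begin{pmatrix}
\ph_1&&&\\
-I&\ph_2&&\\
&\ddots&\ddots&\\
&&-I&\ph_k
\end{pmatrix}.
\]
For $f\in\cN_k$, let $F(f)\in\cH_+^{km}$ be the column with the blocks
\[
F_k=f,\qquad F_{j-1}=T_{\ph_j}F_j\quad(j=k,\ldots,2).
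\]
Since $T_{\ph_1}F_1=0$, the $j$-th block of $\Phi F(f)$ equals $H_{\ph_j}F_j$ for every $j$. Hence $\Phi F(f)\in\cH_-^{km}$. Conversely, applying $P_+$ to each block row, we see that
\begin{equation}\label{eqMember}
F\in\cH_+^{km}\ \text{ and }\ \Phi F\in\cH_-^{km}
\quad\Longrightarrow\quad\text{the last block of $F$ belongs to $\cN_k$.}
\end{equation}

Let $r$ be the largest number of elements $h_1,\ldots,h_r$ of $\cN_k$ such that the vectors $F(h_1),\ldots,F(h_r)$ are linearly independent on a subset of $\Gamma$ of positive measure. Fix such elements and form the $km\times r$ matrices
\[
\bF=\bigl(F(h_1),\ldots,F(h_r)\bigr),\qquad \bG=\Phi\bF .
\]
The entries of $\bF$ belong to $\cH_+$ and those of $\bG$ belong to $\cH_-$. By H\"older's inequality, the minors of $\bF$ are of class $H^1$ on $X_+$, and the minors of $\bG$ are of class $H^1$ on $X_-$. By \ref{H1}, each minor is either zero almost everywhere on $\Gamma$ or nonzero almost everywhere on $\Gamma$. This is where the connectedness of the surface is used.

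\begin{step}\label{stepRank}
For almost every $t\in\Gamma$, the matrix $\bF(t)$ is injective and $\dim\ker\bG(t)\ge d$.
\end{step}

\begin{proof}
Some minor of $\bF$ of order $r$ is nonzero on a set of positive measure, and hence almost everywhere. This gives the first claim. By the maximality of $r$, for each $f\in\cN_k$ we have
\begin{equation}\label{eqFiber}
F(f)(t)\in\ran\bF(t)\quad\text{for almost every }t\in\Gamma .
\end{equation}

Let $u=\lim y^{-N}f_N$ be a limit section of $\cN_k$. Repeated application of Lemma \ref{lemShift}(3) shows that, in $L^2$,
\[
y^{-N}F(f_N)\to U:=(\ph_2\cdots\ph_ku,\ \ldots,\ \ph_ku,\ u),\qquad \Phi F(f_N)\to0 .
\]
We pass to a subsequence which converges almost everywhere and use \eqref{eqFiber}. This gives $U(t)\in\ran\bF(t)\cap\ker\Phi(t)$ for almost every $t$.

Apply this to $d$ limit sections which are independent on a set $E$ of positive measure. The corresponding vectors $U(t)$ are independent on $E$, because their last blocks are. Hence $\dim\ker\bG(t)\ge d$ for almost every $t\in E$. All the minors of $\bG$ of order $r-d+1$ therefore vanish almost everywhere on $E$, and so they vanish almost everywhere on $\Gamma$.
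\end{proof}

\begin{step}\label{stepSpread}
There are $d$ limit sections of $\cN_k$ which are linearly independent almost everywhere on $\Gamma$.
\end{step}

\begin{proof}
Let $c\colon\Gamma\to\C^r$ be a bounded measurable function with $\bG c=0$ almost everywhere. We claim that the last block of $\bF c$ is a limit section of $\cN_k$. Take $w_N,\alpha_N,\beta_N$ from Step \ref{stepSplit}. Then $\bF\alpha_N\in\cH_+^{km}$ and
\[
\Phi\bF\alpha_N=\bG\alpha_N=w_N\bG c-\bG\beta_N=-\bG\beta_N\in\cH_-^{km}.
\]
By \eqref{eqMember}, the last block of $\bF\alpha_N$ belongs to $\cN_k$. Moreover,
\[
y^{-N}\bF\alpha_N=y^{-N}w_N\,\bF c-y^{-N}\bF\beta_N\longrightarrow\bF c\quad\text{in }L^2,
\]
because $y^{-N}w_N\to1$ uniformly on $\Gamma$ and $\|\bF\beta_N\|_2\le\|\bF\|_4\|\beta_N\|_4\to0$. This proves the claim.

The orthogonal projection onto $\ker\bG(t)$ depends measurably on $t$, and by Step \ref{stepRank} its rank is at least $d$ almost everywhere. The Gram--Schmidt process, applied to its columns, gives measurable functions $c_1,\ldots,c_d$ whose values are orthonormal vectors in $\ker\bG(t)$ for almost every $t$. Since $\bF(t)$ is injective, the vectors $\bF(t)c_1(t),\ldots,\bF(t)c_d(t)$ are independent, and they lie in $\ker\Phi(t)$. A vector in $\ker\Phi(t)$ is determined by its last block. Hence the last blocks of $\bF c_1,\ldots,\bF c_d$ are independent almost everywhere, and by the claim they are limit sections.
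\end{proof}

\begin{step}\label{stepDown}
We have $d_{k-1}\ge d_k-(m-\rho_k)$ for $k=1,\ldots,n$.
\end{step}

\begin{proof}
We may assume that $d=d_k\ge1$. Let $u_1,\ldots,u_d$ be the limit sections of Step \ref{stepSpread}. The operator $T_{\ph_k}$ maps $\cN_k$ into $\cN_{k-1}$. Hence, by Lemma \ref{lemShift}(3), the sections $\ph_ku_1,\ldots,\ph_ku_d$ are limit sections of $\cN_{k-1}$. The set on which $\rank\ph_k=\rho_k$ has positive measure, and at almost every point of it these sections span a space of dimension at least $d-(m-\rho_k)$. There are only finitely many subfamilies of them. So one subfamily with at least $d-(m-\rho_k)$ members is independent on a set of positive measure.
\end{proof}

Since $\cN_0=\{0\}$, we have $d_0=0$. Steps \ref{stepTop} and \ref{stepDown} now give
\[
m=d_n-d_0\le\sum_{k=1}^n(m-\rho_k).
\]
This proves Theorem \ref{thmMatrix}. For $m=1$ the inequality says that $\rho_k=0$ for some $k$, which is Theorem \ref{thmZero}. \qed

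\end{document}
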